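\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cJ}{\mathcal{J}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Constructive proofs for localized radial solutions\\ of elliptic systems without hyperbolicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
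\maketitle

\begin{abstract}
Van den Berg, H\'enot and Lessard gave a Newton--Kantorovich test for localized radial solutions of systems $\Delta U+\bN(U)=0$ on $\R^d$, when $\bN$ is a polynomial whose Jacobian at the limiting state has no eigenvalue in $[0,\infty)$. We give a test for $C^1$ nonlinearities with no hypothesis on the Jacobian, and we determine its range. It succeeds at every solution whose linearization is surjective in a weighted supremum norm that controls the nonlinearity. The weights may come from any Hardy field, subject to one divergence condition. For polynomial systems there is a converse, and for algebraic weights a single algorithm finds all the proofs. The main step is a rigidity theorem: surjectivity forces the weighted solution to converge at infinity. For almost every Jacobian, the test also covers all transverse solutions that decay at least algebraically, including those with long-range oscillatory tails. We apply the results to Klein--Gordon, Swift--Hohenberg and FitzHugh--Nagumo type equations at non-hyperbolic states.
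\end{abstract}

\section{Introduction}\label{sec:intro}

Radial solutions of a scalar semilinear equation that tend to a constant can be found by variational or shooting arguments. This remains so when the linearization at the constant is not invertible, as in the zero mass case \cite{BL} and the Helmholtz case \cite{MMP}. Helmholtz problems of fourth order and particular Helmholtz systems have also been treated \cite{BCM,MS}. For a system without special structure, one turns to validated computation.

Let $d\ge2$ and consider
\begin{equation}\label{eq:pde}
\Delta U+\bN(U)=0,\qquad U:\R^d\to\R^q,
\end{equation}
where $\bN\in C^1(\R^q,\R^q)$ and, after a translation, $\bN(0)=0$. For $U(x)=u(|x|)$ the vector $w=(u,u')\in\R^n$, $n=2q$, solves
\begin{equation}\label{eq:ode}
w'=f(r,w):=\Bigl(w^{(2)},\,-\tfrac{d-1}{r}w^{(2)}-\bN(w^{(1)})\Bigr).
\end{equation}
We write $w(r;\phi)$ for the solution with $w(0)=(\phi,0)$; it is $C^1$ in $\phi$. It is \emph{localized} if it tends to $0$ as $r\to\infty$. The solutions $D_\phi w(r;\phi)v$, $v\in\R^q$, of the variational equation are called \emph{regular}.

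Van den Berg, H\'enot and Lessard \cite[Theorem 3.3]{BHL} gave computable inequalities that imply the existence of a locally unique localized solution near a numerical one. They assume that $\bN$ is polynomial and that $0$ is hyperbolic, meaning that $D\bN(0)$ has no eigenvalue in $[0,\infty)$. For convenience they also take the eigenvalues to be simple. Hyperbolicity excludes all zero mass and Helmholtz problems. The Fourier methods of \cite{CLN,CB} handle nonradial solutions, but they too require an invertible symbol. Slowly decaying tails have been validated for particular equations, for instance in \cite{DF}, and quasi-homogeneous rescalings are used to validate blow-up in \cite{MT}. We know of no general test for \eqref{eq:pde} at a non-hyperbolic state.

Theorem~\ref{thm:NK} below is such a test. Its input is a change of variables for large $r$, called a \emph{chart}, and a finite list of rational numbers. When the test succeeds we call the list a \emph{finite certificate}. Our main concern is to show that a suitable chart and a certificate exist whenever the solution is nondegenerate in some weighted space.

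A Hardy field is a field of germs at $+\infty$ of differentiable real functions that is closed under differentiation. We call a collection of functions, vectors and matrices \emph{tame} if the real and imaginary parts of all their entries lie in one Hardy field. Real powers, logarithms and real exponentials are allowed. The germs that are algebraic over $\mathbb Q(r)$ form a Hardy field $\mathcal H_0$, and we call objects with entries in $\mathcal H_0$ \emph{algebraic}.

\begin{definition}
A \emph{scale} is a tame triple $(\bar w,S,E)$, consisting of a vector and two invertible real $n\times n$ matrices, such that $\bar w\to0$, $S\to0$,
\begin{equation}\label{eq:div}
\int^\infty\frac{dr}{|E(r)|}=\infty,
\end{equation}
and the substitution $w=\bar w+Sy$ brings \eqref{eq:ode} to the form
\begin{equation}\label{eq:scaled}
\cL y:=E(r)y'-C(r)y=g(r,y),
\end{equation}
where $C$ is tame and $g(r,\cdot)$ converges in $C^1_{\rm loc}(\R^n)$ to a map $g_\infty$.

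A radial solution $u$ is \emph{nondegenerate} in the scale if its coordinate $y$ is bounded and the operator $\cL_u=\cL-D_yg(r,y(r))$ on a half-line $[r_0,\infty)$ has the following properties.
\begin{enumerate}
\item[(N1)] For every bounded continuous $k$, the equation $\cL_uh=k$ has a bounded solution.
\item[(N2)] Every solution of $\cL_uh=0$ is the sum of a regular solution and a bounded one.
\end{enumerate}
\end{definition}

Together, (N1) and (N2) say that the linearized boundary value problem is surjective. The matrix $C$ may be unbounded. For polynomial $\bN$, the condition on $g$ only asks that the constant and nonlinear terms in \eqref{eq:scaled} have bounded coefficients. For power weights, \eqref{eq:div} is the usual rule that a derivative gains at most one power of $r$.

\begin{theorem}\label{thm:main}
Let $\bN\in C^1$ satisfy $\bN(0)=0$, with $D\bN(0)$ arbitrary.
\begin{enumerate}
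\item[(a)] If $u$ is nondegenerate in a scale, then $y(r)$ converges as $r\to\infty$.
\item[(b)] Every such $u$ has finite certificates, with arbitrarily small error bounds, in a tame affine chart.
\item[(c)] Conversely, if $\bN$ is polynomial, every solution with a finite certificate in a tame affine chart is nondegenerate in some scale.
\item[(d)] There is an algorithm which, given $d$ and a polynomial $\bN$ with rational coefficients, lists charts and finite certificates such that the certified solutions are exactly those that are nondegenerate in some algebraic scale.
\end{enumerate}
\end{theorem}

At a hyperbolic state every localized solution decays exponentially and satisfies (N1) in the scale $(0,r^{-1}I,I)$. Condition (N2) is then the transversality which the test of \cite{BHL} requires, as remarked there. So Theorem~\ref{thm:main} includes that setting. Here is another special case. For $\sigma\in(0,\infty)^q$, let $X_\sigma$ be the space of continuous radial maps $h:\R^d\to\R^q$ with $h_i=O(r^{-\sigma_i})$.

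\begin{corollary}\label{cor:power}
Let $0<\tau_i\le\sigma_i+2$, and let $\bN$ be a polynomial such that each monomial $U^\gamma$ of $\bN_i$ has $\gamma\cdot\sigma\ge\tau_i$. Let $U\in X_\sigma$ solve \eqref{eq:pde}, and suppose that $\Delta h+D\bN(U)h=k$ is solvable in $X_\sigma$ for all $k\in X_\tau$. Then each $r^{\sigma_i}u_i(r)$ converges, and $u$ has a finite certificate.
\end{corollary}

Positive eigenvalues of $D\bN(0)$ produce oscillating tails. In low dimensions their nonlinear interaction has long range, and we handle it with a nonlinear chart.

\begin{theorem}\label{thm:osc}
Let $\bN\in C^\infty$ and let $D\bN(0)$ be invertible, with positive eigenvalues $\kappa_1^2,\dots,\kappa_p^2$ counted with multiplicity. Suppose that, for an integer $M\ge3$,
\begin{equation}\label{eq:nonres}
\textstyle\sum_j n_j\kappa_j\ne0\quad\text{for all integers $n_j$ with }0<\sum_j|n_j|\le M+1.
\end{equation}
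Let $u$ be a radial solution with $w=O(r^{-\delta})$ for some $\delta>1/M$. Then $w=O(r^{-(d-1)/2})$.

Suppose also that $u$ is transverse: every solution of the variational equation of \eqref{eq:ode} is the sum of a regular one and one that is bounded at infinity. Then $u$ has finite certificates in an explicit chart depending only on $\bN$ and $d$, and $u$ belongs to a $p$-parameter family of localized solutions. The solution $u=0$ is always transverse.
\end{theorem}

Among matrices with simple nonzero eigenvalues, each relation excluded by \eqref{eq:nonres} defines a hypersurface. Thus the hypothesis on $D\bN(0)$ holds with $M=3$ on an open dense set. For almost every matrix it holds for all $M$, and then any $\delta>0$ is allowed.

The following examples are non-hyperbolic counterparts of the three in \cite{BHL}. Their proofs need no computer.

\begin{example}\label{ex:KG}
On $\R^3$, couple a massless Klein--Gordon equation to two further fields:
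\begin{equation}\label{eq:KG}
\Delta U_1-2U_1^2+8U_1^3=\varepsilon Q_1(U),\qquad
\Delta U_2+U_2=\varepsilon Q_2(U),\qquad
\Delta U_3-U_3=\varepsilon Q_3(U).
\end{equation}
Give $U_1,U_2,U_3$ the weights $2,\frac34,\frac32$. Let $Q_1,Q_2,Q_3$ be any polynomials whose monomials have degree at least two and weight at least $4,\frac74,\frac32$ respectively. Here $D\bN(0)$ has a zero, a positive and a negative eigenvalue.
\begin{theorem}\label{thm:KG}
For small $|\varepsilon|$, system \eqref{eq:KG} has a one-parameter family of localized radial solutions for which $r^2u_1(r)$ has a positive limit.
\end{theorem}
\end{example}

\begin{example}\label{ex:SH}
The stationary Swift--Hohenberg equation
\begin{equation}\label{eq:SH}
-(1+\Delta)^2U+\beta_1U+\beta_2U^2+\beta_3U^3=0
\end{equation}
has a hyperbolic zero state only for $\beta_1<0$.
\begin{theorem}\label{thm:SH}
For all $d\ge2$ and $\beta_2,\beta_3\in\R$, equation \eqref{eq:SH} has a two-parameter family of small localized radial solutions if $\beta_1\in(0,1)\setminus\{\frac9{25},\frac{16}{25}\}$, and a one-parameter family if $\beta_1>1$.
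\end{theorem}
\end{example}

\begin{example}\label{ex:FN}
At the parameter values used in \cite{BHL}, the three-component FitzHugh--Nagumo system has the nonlinearity
\begin{equation}\label{eq:FN}
\bN(U)=\Bigl(\tfrac{100}{9}(U_1-U_1^3)-\tfrac53(1+U_2+2U_3),\ U_1-U_2,\ \tfrac19(U_1-U_3)\Bigr).
\end{equation}
Besides the hyperbolic state studied there, it has the non-hyperbolic state $c=(\frac12,\frac12,\frac12)$.
\begin{theorem}\label{thm:FN}
For every $d\ge2$, this system has a two-parameter family of radial solutions tending to $c$.
\end{theorem}
\end{example}

\begin{remark}[Scope]
Condition \eqref{eq:div} is sharp for Theorem~\ref{thm:main}(a). Take $d=3$, $\bN(U)=U$, $u=\sin r/r$, $\bar w=0$, $S=r^{-1}I$ and $E=e(r)I$, where $1/e$ is integrable. The fundamental matrix of $\cL$ is bounded and has constant determinant. So (N1) and (N2) hold, but $y$ oscillates. We do not treat degenerate solutions. Oscillating tails outside Theorem~\ref{thm:osc} are covered only when they are nondegenerate in a scale, as in Example~\ref{ex:KG}. We have not implemented the test and make no claim about the running time in (d).
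\end{remark}

Section~\ref{sec:manifold} encloses the set of decaying solutions in a given chart. Section~\ref{sec:NK} states the test and then constructs the charts. The examples are worked out in Section~\ref{sec:app}, and two matrix lemmas are proved in the appendices.

\section{Local enclosure of the stable manifold at infinity}\label{sec:manifold}

As in \cite{BHL}, we use the Lyapunov--Perron method; cone conditions \cite{CZ,WZ} are an alternative. The feature needed here is that each coordinate has its own rate, which may tend to zero.

Let $\X=\prod_j\K_j$ be a finite product with $\K_j\in\{\R,\C\}$, regarded as a real space with the maximum norm. Let $\lambda_j:[R,\infty)\to\K_j$ be continuous, with
\begin{equation}\label{eq:rates}
a_j:=|\Re\lambda_j|>0,\qquad\int_R^\infty\min_ja_j\,dr=\infty .
\end{equation}
The signs of the $\Re\lambda_j$ give a splitting $\X=\X_-\times\X_+$. We put $\Lambda=\diag(\lambda_j)$, $\mathsf a=\diag(a_j)$ and
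\[
\cD\zeta=\mathsf a^{-1}(\zeta'-\Lambda\zeta).
\]
The supremum norm on $[R,\infty)$ is $\|\cdot\|$, and $[k]=\limsup_{r\to\infty}|k(r)|$. Derivatives of locally Lipschitz functions are taken almost everywhere.

\begin{lemma}\label{lem:green}
Let $\Theta(r)$ be linear maps of $\X$ with $\|\Theta\|\le\ell<1$. For bounded $k$ and $\eta\in\X_-$, the problem $(\cD-\Theta)\zeta=k$, $\zeta_-(R)=\eta$ has exactly one bounded solution, and
\[
\|\zeta\|\le\max\Bigl\{|\eta|,\frac{\|k\|}{1-\ell}\Bigr\},\qquad[\zeta]\le\frac{[k]}{1-\ell}.
\]
\end{lemma}

\begin{proof}
Let $\Theta=0$. By \eqref{eq:rates}, the only bounded solution has the components
\[
e^{\int_R^r\lambda_j}\eta_j+\int_R^re^{\int_s^r\lambda_j}a_jk_j\,ds\quad(\Re\lambda_j<0),\qquad
-\int_r^\infty e^{\int_s^r\lambda_j}a_jk_j\,ds\quad(\Re\lambda_j>0).
\]
In each formula the moduli of the weights have total mass one, and the mass on any bounded interval tends to zero. This gives both estimates. The general case follows by contraction, with $\Theta\zeta+k$ in place of $k$.
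\end{proof}

We write $\Gamma k=(\Gamma_jk_j)_j$ for the solution with $\Theta=0$ and $\eta=0$.

Let $\dim\X=n$. A \emph{chart} consists of such rates and a $C^1$ map $w=\Phi(r,\zeta)$, defined for $r\ge R$ and $|\zeta|<1$, with three properties. Each $\Phi(r,\cdot)$ is a diffeomorphism onto its image. It tends to $0$ uniformly as $r\to\infty$. Finally, it transforms \eqref{eq:ode} into
\begin{equation}\label{eq:chart}
\cD\zeta=G(r,\zeta)
\end{equation}
with $G$ and $D_\zeta G$ continuous. A \emph{tame affine} chart is one with $\Phi=\bar w+S\zeta$ and $\bar w,S,\Lambda$ tame.

\begin{proposition}\label{prop:graph}
Let $\bar\zeta(r)\in\X$ and linear maps $\bar V(r):\X_-\to\X$ be bounded and locally Lipschitz in $r$, with $\bar V_-(R)=I$. Put $\bar\eta=\bar\zeta_-(R)$. Let $\ell<1$, $\epsilon_0\le\mu<1-\|\bar\zeta\|$ and $\epsilon_1$ be such that, on the tube $\{r\ge R,\ |\zeta-\bar\zeta(r)|\le\mu\}$,
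\begin{equation}\label{eq:tail}
|D_\zeta G(r,\zeta)|\le\ell,\quad
|\cD\bar\zeta-G(r,\bar\zeta)|\le(1-\ell)\epsilon_0,\quad
|\cD\bar V-D_\zeta G(r,\zeta)\bar V|\le(1-\ell)\epsilon_1 .
\end{equation}
Then for $|\eta-\bar\eta|\le\mu$ exactly one solution of \eqref{eq:chart} with $\zeta_-(R)=\eta$ stays in the tube. It satisfies
\[
\zeta_+(R)=\bar\zeta_+(R)+\bar V_+(R)(\eta-\bar\eta)+\alpha(\eta),
\]
where $|\alpha(\bar\eta)|\le\epsilon_0$ and $\alpha$ has Lipschitz constant at most $\epsilon_1$.
\end{proposition}

\begin{proof}
Given a continuous $e$ with $\|e\|\le\mu$, let $\tilde e$ be the bounded solution of
\[
\cD\tilde e=G(r,\bar\zeta+e)-\cD\bar\zeta,\qquad\tilde e_-(R)=\eta-\bar\eta .
\]
By Lemma~\ref{lem:green}, $\|\tilde e\|\le\max\{|\eta-\bar\eta|,\ell\|e\|+(1-\ell)\epsilon_0\}\le\mu$, and $e\mapsto\tilde e$ contracts by the factor $\ell$. The fixed point gives the solution $\bar\zeta+e$. For $\eta=\bar\eta$ it has $\|e\|\le\epsilon_0$.

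For two such solutions put $v=\eta^1-\eta^2$ and $e=\zeta^1-\zeta^2-\bar Vv$. Let $\Theta$ be the average of $D_\zeta G$ on the segment from $\zeta^2$ to $\zeta^1$. Then $(\cD-\Theta)e=-(\cD\bar V-\Theta\bar V)v$ and $e_-(R)=0$. Hence $\|e\|\le\epsilon_1|v|$, and $e_+(R)=\alpha(\eta^1)-\alpha(\eta^2)$.
\end{proof}

\section{The Newton--Kantorovich argument and its converse}\label{sec:NK}

\subsection{The zero-finding problem}

Assume \eqref{eq:tail} and $m:=\dim\X_+\le q$. Let $\mathcal B=\{|\phi-\bar\phi|\le\rho\}\subset\R^q$ be a ball on which
\[
\psi(\phi):=\Phi(R,\cdot)^{-1}\bigl(w(R;\phi)\bigr)
\]
is defined. When $m<q$ the solutions come in families, which we parametrize by a linear map $\Pi:\R^q\to\R^{q-m}$. Set
\[
F(\phi)=\Bigl(\psi_+(\phi)-\bar\zeta_+(R)-\bar V_+(R)(\psi_-(\phi)-\bar\eta),\ \Pi(\phi-\bar\phi)\Bigr)\in\X_+\times\R^{q-m},
\]
with maximum norms throughout. By Proposition~\ref{prop:graph}, the equation to be solved is
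\begin{equation}\label{eq:zero}
F(\phi)=\bigl(\alpha(\psi_-(\phi)),t\bigr),\qquad t\in\R^{q-m}.
\end{equation}
The map $F$ involves only an initial value problem on the compact interval $[0,R]$.

\subsection{The Newton--Kantorovich theorem}

\begin{theorem}\label{thm:NK}
In this setting, let $A:\X_+\times\R^{q-m}\to\R^q$ be linear, and let
\begin{align*}
Y_0&\ge|\psi_-(\bar\phi)-\bar\eta|,& Y&\ge|AF(\bar\phi)|+|A|(\epsilon_0+\epsilon_1Y_0),\\
Z_0&\ge\sup_{\mathcal B}|D\psi_-|,& Z&\ge\sup_{\mathcal B}|I-A\,DF|+|A|\epsilon_1Z_0 .
\end{align*}
Suppose that
\begin{equation}\label{eq:radii}
Y_0+Z_0\rho<\mu,\qquad Y+Z\rho<\rho .
\end{equation}
Then for each $t$ with $|A||t|\le\rho-Y-Z\rho$ there is exactly one $\phi\in\mathcal B$ such that $\Pi(\phi-\bar\phi)=t$ and
\[
w(r;\phi)\in\Phi\bigl(r,\{|\zeta-\bar\zeta(r)|\le\mu\}\bigr)\qquad\text{for all }r\ge R .
\]
It gives a localized radial solution of \eqref{eq:pde}, and $\phi$ is a Lipschitz function of $t$.
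\end{theorem}

\begin{proof}
By the first inequality, $\alpha\circ\psi_-$ is defined on $\mathcal B$. The map $\phi\mapsto\phi-AF(\phi)+A(\alpha(\psi_-(\phi)),t)$ has Lipschitz constant at most $Z<1$ and moves $\bar\phi$ by at most $Y+|A||t|$. So it is a contraction of $\mathcal B$. The square matrix $A$ is invertible because $|I-A\,DF|<1$. Hence the fixed points are the solutions of \eqref{eq:zero}.
\end{proof}

A \emph{finite certificate} is a choice of data satisfying \eqref{eq:tail} and \eqref{eq:radii} in which $\bar\zeta$ and $\bar V$ are piecewise linear and vanish for large $r$, and all nodes, values and other numbers are rational. It is a certificate for each solution that the theorem provides. Its error bounds are $\rho$ and $\mu$.

\begin{lemma}\label{lem:finite}
Let $u$ be a radial solution that lies in a chart for large $r$, with coordinate $\zeta^*(r)\to0$. Suppose that $G(r,\cdot)\to G_\infty$ in $C^1$ near $0$, with $G_\infty(0)=0$ and $|DG_\infty(0)|<1$. Suppose also that every solution of the variational equation is the sum of a regular one and one that is bounded in the chart. Then, after increasing $R$, the solution $u$ has finite certificates with arbitrarily small $\rho$ and $\mu$.
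\end{lemma}

\begin{proof}
Take $R$ rational and so large that $|D_\zeta G|\le\ell<1$ on a tube about $\zeta^*$. Let $V^*$ be the bounded solution of $\cD V=D_\zeta G(r,\zeta^*)V$ with $V_-(R)=I$. At $r=R$, the bounded variational solutions fill the graph of $V^*_+(R)$, and the regular ones fill the range of $D\psi(u(0))$. Therefore $D\psi_+-V_+^*(R)D\psi_-$ is onto at $u(0)$. In particular $m\le q$.

First use the exact data $(\bar\phi,\bar\zeta,\bar V)=(u(0),\zeta^*,V^*)$. Choose $\Pi$ so that $DF(u(0))$ is invertible, and let $A$ be its inverse. We can take $\epsilon_0=Y_0=Y=0$. The maps $D_\zeta G(r,\cdot)$ are equicontinuous, so $\epsilon_1\to0$ as $\mu\to0$. Choosing first $\mu$ and then $\rho$ small gives $Z\le\frac12$ and \eqref{eq:radii}.

These inequalities survive small changes of the data, where functions are measured by $\|\zeta\|+\|\cD\zeta\|$. The solution $u$ remains among those certified. By Lemma~\ref{lem:green}, the functions $\zeta^*,\cD\zeta^*,V^*,\cD V^*$ all tend to zero. By \eqref{eq:rates} there are compactly supported cutoffs $\chi$, equal to $1$ on any given bounded interval, with $|\chi'|\le\min_ja_j$. Hence $\chi\zeta^*$ and $\chi V^*$ approximate $\zeta^*$ and $V^*$ in this norm. On a compact interval, they can in turn be approximated by rational piecewise linear functions.
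\end{proof}

\subsection{Tame linear operators}

Every Hardy field lies in a real closed one containing $\R$ and $r$ \cite{Ro}. We work in such a field, or in the real closed field $\mathcal H_0$ when the data are algebraic. We use three facts.
\begin{enumerate}
\item[(H1)] Real tame functions are eventually monotone and of constant sign. In particular a bounded tame $b$ has a limit $b_\infty$.
\item[(H2)] If a first-order condition in the language of ordered rings, with tame parameters, is solvable for every large $r$, then it has a tame solution. Indeed, by quantifier elimination \cite{BCR} and (H1), a formula holds in the field exactly when it holds in $\R$ for all large $r$.
\item[(H3)] If $b$ and $e>0$ are tame, $b$ is bounded and $\int^\infty dr/e=\infty$, then $eb'\to0$. Indeed $b'$ is integrable, and $e|b'|$ has a limit in $[0,\infty]$.
\end{enumerate}
Condition (iii) below takes the place of hyperbolicity, to which it reduces for $E=I$ and constant $C$. For splittings of scalar operators over Hardy fields and their use in fixed point arguments, see \cite{ADH}. We do not use that theory.

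\begin{proposition}\label{prop:linear}
Let $E$ be tame and invertible and satisfy \eqref{eq:div}. Let $C$ be continuous, and let $\cL=E\frac d{dr}-C$ have real coefficients. Consider the following properties, for large $r$.
\begin{enumerate}
\item[(i)] For every bounded continuous $k$, the equation $\cL h=k$ has a bounded solution.
\item[(ii)] If $h$ is bounded and $\cL h\to0$, then $h\to0$.
\item[(iii)] $(i\xi E(r)-C(r))^{-1}$ exists and is bounded uniformly in $r$ and $\xi\in\R$.
\item[(iv)] $P\cL T=\cD-\Theta$, where $P,T$ are bounded and invertible, $\|\Theta\|\le\frac12$, the rates satisfy \eqref{eq:rates}, and all coefficients are tame.
\end{enumerate}
Then (i) implies (ii). If $C$ is tame, all four are equivalent. In that case (i) persists when a term $o(1)$ is added to $C$. Moreover, if $h$ and $\cL h$ are bounded, then $T^{-1}h$ is bounded, and it tends to zero if $\cL h$ does.
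\end{proposition}

The inverses of $P$ and $T$ need not be bounded.

\begin{proof}
(i)$\Rightarrow$(ii). The bounded $C^1$ functions $h$ with $\cL h$ bounded form a Banach space in the graph norm. By the open mapping theorem, $h$ is within $O(\|\cL h\|)$ of the kernel. On the finite-dimensional kernel, $|h(r_0)|$ is a norm. Thus $\|h\|\le K(\|\cL h\|+|h(r_0)|)$. By \eqref{eq:div}, for any $\epsilon>0$ and $r_1$ there is a cutoff $\chi$ that vanishes for $r\le r_1$, equals $1$ for large $r$, and has $|E||\chi'|\le\epsilon$. Applying the estimate to $\chi h$ gives
\[
[h]\le K\Bigl(\sup_{r\ge r_1}|\cL h|+\epsilon\|h\|\Bigr),
\]
and (ii) follows.

(ii)$\Rightarrow$(iii). By (H2) we can choose tame $\xi(r)\in\R$ and a tame complex unit vector $v(r)$ that minimize $|(i\xi E-C)v|$. If (iii) fails, the minimum tends to zero by (H1). For $h=e^{i\int\xi}v$, (H3) gives
\[
|\cL h|\le|(i\xi E-C)v|+|Ev'|\to0 .
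\]
Since $|h|=1$, the real or the imaginary part of $h$ violates (ii).

(iii)$\Rightarrow$(iv). Apply Lemma~\ref{lem:pencil} for each $r$, and then (H2). This gives tame $\Lambda$ and bounded tame $P,T$ with
\[
PET=\mathsf a^{-1},\qquad|PCT-\mathsf a^{-1}\Lambda|\le\tfrac14,\qquad a_j\ge\frac1{K|E|}.
\]
The only other term in $P\cL T$ is $PET'$, which tends to zero by (H3).

(iv)$\Rightarrow$(i). Solve $(\cD-\Theta)\zeta=Pk$ by Lemma~\ref{lem:green} and put $h=T\zeta$. Adding $o(1)$ to $C$ adds $o(1)$ to $\Theta$, which is harmless.

For the last assertion, put $\zeta=T^{-1}h$. Take compactly supported cutoffs $\chi$, equal to $1$ on $[R,R']$, with $|E||\chi'|\le1$. Then $\|(\cD-\Theta)(\chi\zeta)\|\le\|P\|(\|\cL h\|+\|h\|)$. So Lemma~\ref{lem:green} bounds $\chi\zeta$ independently of $R'$. The same lemma now gives $[\zeta]\le2\|P\|[\cL h]$.
\end{proof}

\subsection{Convergence of nondegenerate solutions}

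\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Put $V(r)=D_yg(r,y(r))$. By (N1), the operator $\cL_u=\cL-V$ has property (ii). The idea is that a suitably rescaled derivative of $y$ is nearly in its kernel, and so must tend to zero. We apply this to one length scale at a time, starting with the shortest.

\emph{Step 1: diagonal coordinates.} By Lemma~\ref{lem:shift} and (H2), there is a bounded tame complex matrix $X$ such that $(i\xi E-C-X)^{-1}$ is uniformly bounded. By conjugation the same holds for $\bar X$. So $\cL-X$, as a real operator on $\C^n=\R^{2n}$, satisfies (iii). Write $P(\cL-X)T=\cD-\Theta$ as in (iv). Then $\zeta=T^{-1}y$ is bounded.

Extend $g_\infty$ to $\C^n$ by
\[
\tilde g(y_1+iy_2)=g_\infty(y_1)+i\bigl(g_\infty(y_1+y_2)-g_\infty(y_1)\bigr).
\]
This map is $C^1$, and its derivative at a real point is the complexification of $Dg_\infty$. With
$G(x)=\Theta_\infty x+P_\infty(\tilde g(T_\infty x)-X_\infty T_\infty x)$ we have
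\begin{equation}\label{eq:limit}
\cD\zeta=G(\zeta)+o(1),\qquad\zeta=\Gamma G(\zeta)+o(1),\qquad DG(\zeta)=\Theta+P(V-X)T+o(1).
\end{equation}
We claim that, for bounded continuous $\eta$,
\begin{equation}\label{eq:inj}
\eta=\Gamma\bigl(DG(\zeta)\eta\bigr)+o(1)\quad\Longrightarrow\quad\eta\to0 .
\end{equation}
Let $\tilde\eta$ be a bounded solution of $(\cD-\Theta)\tilde\eta=P(V-X)T\eta$. The function $\Gamma(DG(\zeta)\eta)$ solves this equation up to $o(1)$, so $\tilde\eta-\eta\to0$ by Lemma~\ref{lem:green}. Hence $\cL_uT\tilde\eta=(V-X)T(\eta-\tilde\eta)\to0$. By (ii), $T\tilde\eta\to0$, and so $T\eta\to0$. The equation for $\tilde\eta$ now gives $\tilde\eta\to0$, which proves \eqref{eq:inj}.

\emph{Step 2: slow functions.} Let $\omega>0$ with $\int^\infty\omega=\infty$. Call a bounded continuous $k$ \emph{$\omega$-slow} if $k=\tilde k+o(1)$ with $\tilde k'=o(\omega)$. By averaging, this holds exactly when the oscillation of $k$ on intervals $I$ with $\int_I\omega\le1$ tends to zero at infinity. Thus continuous functions of $\omega$-slow functions are $\omega$-slow. They are also $\tilde\omega$-slow if $\omega=O(\tilde\omega)$.

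Put $c_j=-\lim a_j/\lambda_j$. Then
\begin{equation}\label{eq:slow}
\Gamma_jk=c_jk+o(1)\qquad\text{if $k$ is $|\lambda_j|$-slow}.
\end{equation}
Indeed, by (H3) the function $x=-(a_j/\lambda_j)\tilde k$ satisfies
\[
a_j^{-1}(x'-\lambda_jx)=\tilde k-\tilde k'/\lambda_j-a_j^{-1}(a_j/\lambda_j)'\tilde k=k+o(1),
\]
and Lemma~\ref{lem:green} applies.

By (H1) we can choose $\omega_1,\dots,\omega_L$ among the $|\lambda_j|$ so that $\omega_{l+1}=o(\omega_l)$ and each $|\lambda_j|$ is comparable to one of them. Define
\[
\cJ_l=\{j:\omega_l=O(|\lambda_j|)\},\qquad H_l(x)=\bigl(x_j-c_jG_j(x)\bigr)_{j\in\cJ_l},
\]
and $\cJ_0=\emptyset$. Let $\Omega$ be the compact connected set of limit points of $\zeta$. We prove by induction:
\begin{enumerate}
\item[$(A_l)$] $\zeta$ is $\omega_l$-slow.
\item[$(B_l)$] On $\Omega$, the map $H_l$ vanishes and its derivative with respect to $(x_j)_{j\in\cJ_l}$ is invertible.
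\end{enumerate}
Both statements are empty for $l=0$.

\emph{Step 3: $(A_l)$ implies $(B_l)$.} The vanishing follows from \eqref{eq:limit} and \eqref{eq:slow}. Suppose that $DH_l(x)v=0$, where $x\in\Omega$ and $v\ne0$ has no components outside $\cJ_l$. We know that $\zeta$ is $\omega_l$-slow and that $a_j=o(\omega_l)$ for $j\notin\cJ_l$. So there are disjoint intervals $I_i$, tending to infinity, with
\[
\int_{I_i}\omega_l=i,\qquad\sup_{I_i}|\zeta-x|\le\frac1i,\qquad\int_{I_i}a_j\le2^{-i}\quad(j\notin\cJ_l).
\]
Let $\chi\ge0$ be an $\omega_l$-slow function supported in their union, with maximum $1$ on each of them. For $\eta=\chi v$ we have $DG(\zeta)\eta=\chi DG(x)v+o(1)$. If $j\in\cJ_l$, then \eqref{eq:slow} gives
\[
\Gamma_j(DG_j(\zeta)\eta)=\chi c_jDG_j(x)v+o(1)=\eta_j+o(1).
\]
If $j\notin\cJ_l$, then $a_j\chi$ is integrable, so $\Gamma_j(DG_j(\zeta)\eta)\to0=\eta_j$ by dominated convergence. As $\eta$ does not tend to zero, this contradicts \eqref{eq:inj}.

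\emph{Step 4: $(A_l)$ and $(B_l)$ imply $(A_{l+1})$.} We apply the implicit function theorem uniformly near $\Omega$. For large $r$ there is a unique zero $\hat\zeta(r)$ of $H_l$ near $\zeta(r)$ with $\hat\zeta_j=\zeta_j$ for $j\notin\cJ_l$. It is $C^1$, and $\hat\zeta-\zeta\to0$. Put $\omega=\omega_{l+1}$ and $\eta=\hat\zeta'/\omega$. For $j\notin\cJ_l$, \eqref{eq:limit} gives
\begin{equation}\label{eq:eta}
\eta_j=\tilde\eta_j+o(a_j/\omega),\qquad\tilde\eta_j:=\frac{\lambda_j}{\omega}\zeta_j+\frac{a_j}{\omega}G_j(\hat\zeta).
\end{equation}
Both coefficients here are bounded and tame. The other components of $\eta$ are determined by $DH_l(\hat\zeta)\eta=0$. Hence $\eta$ is bounded and, up to $o(1)$, a continuous function of $\zeta$. So it is $\omega_l$-slow if $l\ge1$.

For $j\in\cJ_l$, \eqref{eq:slow} now gives
\[
\eta_j=c_jDG_j(\hat\zeta)\eta=\Gamma_j(DG_j(\zeta)\eta)+o(1).
\]
For $j\notin\cJ_l$, differentiate $\tilde\eta_j$ and use (H3) and \eqref{eq:eta}:
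\[
\tilde\eta_j'=\lambda_j\eta_j+a_jDG_j(\hat\zeta)\eta+o(a_j)=\lambda_j\tilde\eta_j+a_jDG_j(\zeta)\eta+o(a_j).
\]
So again $\eta_j=\Gamma_j(DG_j(\zeta)\eta)+o(1)$. By \eqref{eq:inj}, $\eta\to0$, which is $(A_{l+1})$.

Finally, $\cJ_L$ contains every index. By $(B_L)$, the connected set $\Omega$ consists of nondegenerate zeros of $H_L$. It is therefore a single point $\zeta_\infty$, and $y\to y_\infty=T_\infty\zeta_\infty$.
\end{proof}

\subsection{The range of the test}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Put $V_\infty=Dg_\infty(y_\infty)$ and $\cL_\infty=\cL-V_\infty$. This operator is tame and differs from $\cL_u$ by $o(1)$. It therefore satisfies (ii), and hence (iii) and (iv). Write $P\cL_\infty T=\cD-\Theta$, with new $P,T,\cD,\Theta$.

We have $\cL_\infty y\to b:=g_\infty(y_\infty)-V_\infty y_\infty$. By (iii) at $\xi=0$, the tame vector $\bar y=-(C+V_\infty)^{-1}b$ is bounded. By (H3), $\cL_\infty\bar y=b+E\bar y'\to b$. Proposition~\ref{prop:linear} gives $\zeta^*:=T^{-1}(y-\bar y)\to0$, and so $\bar y\to y_\infty$. In the tame affine chart $\Phi=\bar w+S\bar y+ST\zeta$,
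\[
G(r,\zeta)=\Theta\zeta+P\bigl(g(r,\bar y+T\zeta)-V_\infty(\bar y+T\zeta)-\cL_\infty\bar y\bigr).
\]
This converges in $C^1$ to a map with value $0$ and derivative $\Theta_\infty$ at the origin. If $h$ is bounded and $\cL_uh=0$, then $\cL_\infty h$ is bounded, and so is $T^{-1}h$. Thus (N2) supplies the last hypothesis of Lemma~\ref{lem:finite}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Let the chart be $\bar w+S\zeta$. Then $G$ is a polynomial in $\zeta$ with tame coefficients. Since $\bar\zeta$ vanishes for large $r$, \eqref{eq:tail} bounds $G$ on a fixed ball. So its coefficients are bounded, and they converge by (H1). Hence $(\bar w,S,\mathsf a^{-1})$ is a scale, with $\cL=\cD$ and $g=G$. Lemma~\ref{lem:green} gives (N1).

The same lemma shows that the bounded variational solution $V^*$ with $V^*_-(R)=I$ satisfies $\|V^*-\bar V\|\le\epsilon_1$. Replacing $\bar V_+(R)$ by $V^*_+(R)$ in $DF$ therefore gives a matrix $F^*$ with $|I-AF^*|\le Z<1$. So $D\psi_+-V^*_+(R)D\psi_-$ is onto, which is (N2).
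\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(d)]
Let the scale be algebraic, and take $C$ to be the whole linear part of \eqref{eq:scaled}. The proof of (a) then takes place in $\mathcal H_0$. Finite limits of elements of $\mathcal H_0$ are algebraic numbers, so $H_L$ is a polynomial map with algebraic coefficients. Its nondegenerate zero $\zeta_\infty$ is algebraic, and so are $y_\infty$, $V_\infty$ and $b$. Hence the chart in (b) is algebraic. Conversely, (c) turns an algebraic chart into an algebraic scale.

Now enumerate all candidates for an algebraic affine chart, given by defining formulas, together with all rational data. For algebraic rates, the divergence in \eqref{eq:rates} means $\liminf r\min_ja_j>0$. So the requirements on the chart and the inequalities \eqref{eq:tail} are first-order sentences over the real field. They are decidable by Tarski's theorem \cite{BCR}.

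The remaining conditions concern $\psi$ on the compact set $\mathcal B$, and may all be taken strict. If $w(\cdot\,;\phi)$ exists on $[0,R]$ for all $\phi\in\mathcal B$, this can be confirmed, and $w(R;\phi)$ and its $\phi$-derivative can be enclosed to any accuracy. One uses Picard iteration of
\[
u(r)=\phi-\int_0^rs^{1-d}\int_0^st^{d-1}\bN(u(t))\,dt\,ds
\]
and of its linearization near $r=0$, followed by validated integration (see \cite{GZB}). Each valid candidate is thus confirmed in finite time. The algorithm runs these checks in parallel and lists those that succeed.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:power}]
Put $\theta_i=(\tau_i-\sigma_i)/2\le1$, $y_i=r^{\sigma_i}u_i$ and $y_{q+i}=r^{\sigma_i+\theta_i}u_i'$. Then
\[
r^{\theta_i}y_i'=\sigma_ir^{\theta_i-1}y_i+y_{q+i},\qquad
r^{\theta_i}y_{q+i}'=(\sigma_i+\theta_i+1-d)r^{\theta_i-1}y_{q+i}-r^{\tau_i}\bN_i(u).
\]
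This is a scale in which the right-hand sides have bounded coefficients. If $h\in X_\sigma$ and $\Delta h\in X_\tau$, the interior gradient estimate on balls of radius $r^{\theta_i}/2$ gives $h_i'=O(r^{-\sigma_i-\theta_i})$. So $y$ is bounded, and (N1) holds when the first $q$ components of $k$ vanish.

For general $k$, set $h_{q+i}=-(\sigma_i+1)h_i$ and solve
\[
r^{\theta_i}h_i'=-(\sigma_i+1-\sigma_ir^{\theta_i-1})h_i+k_i,\qquad h_i(1)=0.
\]
Then $h$ and $Eh'$ are bounded. So $k-\cL_uh$ is bounded, and its first $q$ components vanish. This proves (N1).

For (N2), let $h$ solve the radial linearized equation on $(0,\infty)$. Let $\chi$ vanish near $0$ and equal $1$ near infinity. Choose $\tilde h\in X_\sigma$ with the same image as $\chi h$ under $\Delta+D\bN(U)$. Then $h_0=\chi h-\tilde h$ is a regular solution, and $h-h_0=\tilde h$ for large $r$.
\end{proof}

\subsection{Oscillatory tails}

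Far-field normal forms for radial patterns were developed by Scheel \cite{Sc}. We combine a reversible normal form with a correction of the phases.

\begin{proof}[Proof of Theorem~\ref{thm:osc}]
\emph{Step 1: normal form.} Put $\nu=(d-1)/2$ and $s=u'+\nu u/r$. Then
\[
(u,s)'=(s,-\bN(u))-\frac\nu r(u,s)+\frac{\nu(\nu-1)}{r^2}(0,u).
\]
The autonomous part is reversible under $s\mapsto-s$. By \eqref{eq:nonres} the positive eigenvalues are simple. Using $z_j=u_j-is_j/\kappa_j$ along their eigenvectors, the linearized autonomous part becomes $z_j'=i\kappa_jz_j$, $v'=Bv$. Here $B$ has $q-p$ eigenvalues in each of the open left and right half-planes, and no others. The reverser acts on $z$ by conjugation.

We normalize the terms of degree $2,\dots,M$ that depend only on $z,\bar z$. In the $v$-equation they can all be removed, because $B-i\xi$ is invertible for real $\xi$. In the $z_j$-equation, \eqref{eq:nonres} leaves only $z_j$ times a polynomial in $\mathcal I=(|z_1|^2,\dots,|z_p|^2)$. At each degree we use the unique correction without resonant monomials. It commutes with the reverser, so the remaining polynomials are purely imaginary (compare \cite{HI}). In the new coordinates $W=(z,v)$,
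\begin{equation}\label{eq:nf}
z_j'=\Bigl(i\kappa_j+i\gamma_j(\mathcal I)-\frac\nu r\Bigr)z_j+\cR^{z_j},\qquad v'=\Bigl(B-\frac\nu r\Bigr)v+\cR^v .
\end{equation}
The $\gamma_j$ are real polynomials vanishing at $0$. The remainder is $\cR=\cR_0(W)+r^{-1}\cR_1(W)+r^{-2}\cR_2(W)$, with smooth terms satisfying
\begin{equation}\label{eq:rem}
\cR_0,\cR_1=O(|W|^2),\qquad\cR_2=O(|W|),\qquad\cR_0(z,0)=O(|z|^{M+1}).
\end{equation}

\emph{Step 2: decay.} Suppose $W=O(r^{-\delta})$ with $1/M<\delta\le\nu$, and put $\epsilon=\min\{M\delta-1,\delta,1\}$. Then $v'=(B+o(1))v+O(r^{-1-\delta-\epsilon})$. Since $v$ is bounded, roughness of exponential dichotomies \cite{Co} gives $v=O(r^{-1-\delta-\epsilon})$. Hence $(r^\nu|z_j|)'=O(r^{\nu-1-\delta-\epsilon})$, and we may replace $\delta$ by $\min\{\nu,\delta+\epsilon/2\}$. After finitely many steps $W=O(r^{-\nu})$.

From now on we use the normal form with $M=3$, in which the $\gamma_j$ are linear. The argument just given, with $\delta=\frac12$, shows that $z=O(r^{-1/2})$ and $v=O(r^{-2})$ in these coordinates.

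\emph{Step 3: the chart.} Let $b=r\log r$ if $d=2$, and $b=r/(2-d)$ if $d\ge3$. Then $b'-2\nu b/r=1$. With $\sigma=\frac7{15}$ define
\[
\zeta_j=r^\sigma e^{-ib(r)\gamma_j(\mathcal I)}z_j,\qquad\zeta^v=r^{3\sigma}v .
\]
The map $\Psi_r:r^\sigma z\mapsto(\zeta_j)_j$ preserves all moduli and is a diffeomorphism. On the unit polydisc, $\Psi_r^{\pm1}$ has first derivatives $O(\varkappa)$ and second derivatives $O(\varkappa^2)$, where $\varkappa=r^{1-2\sigma}\log r$. In the absence of $\cR$ one has $(b\gamma_j(\mathcal I))'=\gamma_j(\mathcal I)$. So \eqref{eq:nf} becomes
\[
\zeta_j'=\Bigl(i\kappa_j-\frac{\nu-\sigma}{r}\Bigr)\zeta_j+r^\sigma(D\Psi_r\,\cR^z)_j,\qquad
(\zeta^v)'=\Bigl(B+\frac{3\sigma-\nu}{r}\Bigr)\zeta^v+r^{3\sigma}\cR^v .
\]
Take $\lambda_j=i\kappa_j-(\nu-\sigma)/r$ for the first components. For $\zeta^v$, use the eigenvalues of $B$ and real Jordan coordinates with small nilpotent part.

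By \eqref{eq:rem}, as a function of $(r^\sigma z,r^{3\sigma}v)$ in the unit ball, $\cR$ is $O(r^{-4\sigma})$ in $C^1$. Therefore, in $C^1$ with respect to $\zeta$, the first components of $G$ are
\[
O(r^{1+\sigma}\varkappa^3r^{-4\sigma})=O(r^{-1/5}\log^3r).
\]
The other components differ from a small constant linear map by $O(r^{-1}+\varkappa r^{-\sigma})=o(1)$. For large $R$ this is a chart with $m=q-p$, and $G$ converges as required in Lemma~\ref{lem:finite}. By Step 2, $\zeta^*\to0$.

\emph{Step 4: transversality.} The variational solutions that are bounded in the chart form a space of dimension $q+p$. They are bounded in $w$, since $|D_\zeta\Phi|=O(\varkappa r^{-\sigma})$. There are no other bounded ones. Indeed, $D_wf(r,w(r))$ tends to a matrix with $q-p$ eigenvalues of positive real part, which yields a $(q-p)$-dimensional space of exponentially growing solutions \cite{Co}. So Lemma~\ref{lem:finite} applies to every transverse $u$. Theorem~\ref{thm:NK} then gives a family with $q-m=p$ parameters.

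For $u=0$, consider a bounded regular solution of $\Delta h+D\bN(0)h=0$. By the Fourier transform, it has no component in the spectral subspace of the eigenvalues outside $[0,\infty)$. So the regular and the bounded solutions meet in dimension at most $p$. Their sum has dimension at least $q+(q+p)-p=2q$.
\end{proof}

\section{Applications}\label{sec:app}

In practice the exhaustive search of Theorem~\ref{thm:main}(d) would be replaced by the following steps.
\begin{enumerate}
\item (\emph{The scale}). Read off $S$, $E$ and $y_\infty$ from a dominant balance, and check (iii) for $\cL_\infty$.
\item (\emph{The chart}). Bring $\cL_\infty$ to the form (iv). For long-range oscillations use the chart of Theorem~\ref{thm:osc} instead.
\item (\emph{The certificate}). Compute $\bar\phi,\bar\zeta,\bar V$ and $A$ numerically, and check \eqref{eq:tail} and \eqref{eq:radii}.
\end{enumerate}

Non-algebraic scales already arise for $\bN(U)=-U^2+\beta U^3$ on $\R^4$. With $t=\log r$, $x=r^2u$ and $y=(tx,t^2\,dx/dt)$ one finds
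\[
rt\,y_1'=y_1+y_2,\qquad ry_2'=2y_2+y_1^2+o(1).
\]
Here $E=\diag(r\log r,r)$ satisfies \eqref{eq:div}. At $y_\infty=(2,-2)$, with $s=r\xi$, the matrix to be inverted in (iii) is
$\left(\begin{smallmatrix}ist-1&-1\\-4&is-2\end{smallmatrix}\right)$.
Its determinant $-(2+s^2t)-is(2t+1)$ dominates all its entries up to a constant. So (iii) holds for tails $u\sim2/(r^2\log r)$.

\subsection{Example \ref{ex:KG}: massless Klein--Gordon system}

\begin{proof}[Proof of Theorem~\ref{thm:KG}]
For $\varepsilon=0$ there is the solution $(u_0,0,0)$ with $u_0=(1+r^2)^{-1}$. Take
\[
y=(r^2u_1,\,r^3u_1',\,r^{3/4}u_2,\,r^{3/4}u_2',\,r^{3/2}u_3,\,r^{3/2}u_3'),\qquad E=\diag(r,r,r,r,1,1).
\]
The couplings enter as $r^4Q_1$, $r^{7/4}Q_2$ and $r^{3/2}Q_3$, which are polynomials in $y$ with bounded coefficients. So this is a scale for every $\varepsilon$. For $\varepsilon=0$ we have $y\to(1,-2,0,0,0,0)$. Up to $o(1)$, the linearized right-hand side has the diagonal blocks
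\[
\begin{pmatrix}2&1\\4&1\end{pmatrix},\qquad
\begin{pmatrix}3/4&r\\-r&-5/4\end{pmatrix},\qquad
\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
Their eigenvalues are $(3\pm\sqrt{17})/2$, $-\frac14\pm i\sqrt{r^2-1}$ and $\pm1$, and their eigenbases are uniformly well conditioned. So (iii) holds, and (N1) follows.

We check (N2) block by block. In the second block all solutions are bounded in the scale. In the third, $\sinh r/r$ is regular and $e^{-r}/r$ is bounded. In the first, the bounded solutions form a line. So we must exclude a regular $h\ne0$ with
\[
Lh=0,\qquad h=O(r^{-2}),\qquad h'=O(r^{-3}),\qquad\text{where }L=\Delta-4u_0+24u_0^2 .
\]
Put $h_1=u_0^2$ and $h_2=u_0-\frac85u_0^2$. Direct calculation gives $Lh_1=8u_0h_1$ and $Lh_2=-2u_0h_2$. Green's identity with $h_1$ gives $\int hu_0^3r^2\,dr=0$, so $h$ has at least two nodal intervals. Suppose that $h_2$ has no zero inside one of them, say $I$. Changing signs so that $h,h_2>0$ on $I$, we get
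\[
0\ge\bigl[r^2(h'h_2-hh_2')\bigr]_{\partial I}=2\int_Iu_0hh_2r^2\,dr>0,
\]
which is absurd. So $h_2$ has at least two zeros, whereas it vanishes only at $r^2=\frac35$. This proves (N2).

Theorem~\ref{thm:main}(b) now gives a finite certificate with $m=2$ and small $\mu$. Keep the chart fixed. Then $G$ changes by $O(\varepsilon)$ in $C^1$, uniformly in $r$, and $\psi$ depends continuously on $\varepsilon$ in $C^1$. So the certificate persists for small $|\varepsilon|$, with slightly larger constants. It gives a family with $q-m=1$ parameter. By Theorem~\ref{thm:main}(c) and (a), the chart coordinate of each member converges. Hence so does $r^2u_1$, to a limit $1+O(\mu)$.
\end{proof}

\subsection{Example \ref{ex:SH}: Swift--Hohenberg equation above threshold}

\begin{proof}[Proof of Theorem~\ref{thm:SH}]
As in \cite{BHL}, write \eqref{eq:SH} as a system for $(U,(1+\Delta)U)$. Then
\[
D\bN(0)=\begin{pmatrix}1&-1\\-\beta_1&1\end{pmatrix},
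\]
with eigenvalues $1\pm\sqrt{\beta_1}$. For $\beta_1>1$ we have $p=1$, and \eqref{eq:nonres} is automatic. For $0<\beta_1<1$ we have $p=2$. Condition \eqref{eq:nonres} with $M=3$ then fails only if the ratio of the eigenvalues is $4$ or $9$, that is, if $\beta_1=\frac9{25}$ or $\frac{16}{25}$. Apply Theorem~\ref{thm:osc} to $u=0$.
\end{proof}

\subsection{Example \ref{ex:FN}: FitzHugh--Nagumo system at a non-hyperbolic state}

\begin{proof}[Proof of Theorem~\ref{thm:FN}]
For \eqref{eq:FN}, the vector $(1,\frac1{\lambda+1},\frac1{9\lambda+1})$ is an eigenvector of $D\bN(c)$ with eigenvalue $\lambda$ whenever
\[
e(\lambda):=\lambda-\frac{25}9+\frac5{3(\lambda+1)}+\frac{10}{3(9\lambda+1)}=0 .
\]
One root lies between the poles $-1$ and $-\frac19$. Also $e(0)=\frac{20}9$, $e(\frac29)=-\frac8{99}$ and $e(2)=-\frac8{171}$. So the other two roots lie in $(0,\frac29)$ and $(2,\infty)$. Their ratio exceeds $9$, so \eqref{eq:nonres} holds with $p=2$ and $M=3$. Translate $c$ to the origin and apply Theorem~\ref{thm:osc} to the constant solution.
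\end{proof}

\appendix

\section{A uniform normal form for matrix pencils}

The next proof uses controllability and observability Gramians \cite{Mo}. The principle that a resolvent bound controls the supremum norm response, with a constant depending only on the dimension, is known from \cite{BD}. Norms on $\R^n$ are Euclidean here.

\begin{lemma}\label{lem:pencil}
For all $n$ and $K$ there is $K'$ with the following property. Let $E,C$ be real $n\times n$ matrices, with $E$ invertible and $|(i\xi E-C)^{-1}|\le K$ for all $\xi\in\R$. Then there are a space $\X$, numbers $\lambda_j\in\K_j$ with $a_j\ge1/(K|E|)$, and real-linear isomorphisms $T:\X\to\R^n$ and $P:\R^n\to\X$ such that
\[
|P|,|T|\le K',\qquad PET=\mathsf a^{-1},\qquad|PCT-\mathsf a^{-1}\Lambda|\le\tfrac14 .
\]
\end{lemma}

\begin{proof}
If $Cx=\lambda Ex$, then $(i\Im\lambda\,E-C)x=-\Re\lambda\,Ex$. So every eigenvalue of $E^{-1}C$ has $|\Re\lambda|\ge1/(K|E|)$. Choose bases of its stable and unstable subspaces, and write $y=T_-x_-+T_+x_+$. The equation $Ey'=Cy+k$ splits into $x_\pm'=B_\pm x_\pm+J_\pm k$. We treat the stable part and drop the subscript. The unstable part is handled by reversing time.

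Since $J$ has full row rank, $\int_0^\infty e^{tB}JJ^\top e^{tB^\top}dt$ is positive definite. Choose the basis so that it equals $I$. Then
\[
B+B^\top=-JJ^\top .
\]
After an orthogonal change of basis, $B$ is in block lower triangular real Schur form. We order the blocks so that their eigenvalues have real parts $-a_j$ with $a_1\ge a_2\ge\cdots$. Let $J_j$ be the block rows of $J$, and $T_j$ the block columns of $T$. Then
\begin{equation}\label{eq:schur}
|J_j|^2\le-2\tr B_{jj}\le4a_j,\qquad|B_{jl}|=|J_jJ_l^\top|\le4\sqrt{a_ja_l}\quad(l<j).
\end{equation}

Next let $Q=\int_0^\infty e^{tB^\top}T^\top Te^{tB}dt$. Given $x$, take $k(t)=J^\top e^{-tB^\top}x$ for $t<0$ and $k(t)=0$ for $t>0$. Then $\|k\|_{L^2}=|x|$. For $t>0$, the $L^2$ solution of $Ey'=Cy+k$ has no unstable part and equals $Te^{tB}x$. Plancherel's theorem gives $x^\top Qx\le K^2|x|^2$, so $|Q|\le K^2$. From $T^\top T=-QB-B^\top Q$ we obtain
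\[
\tr(T_j^\top T_j)=\tr(Q_{jj}J_jJ_j^\top)-2\sum_{l>j}\tr(Q_{jl}B_{lj})\le16nK^2a_j ,
\]
because $|B_{lj}|\le4a_j$ for $l>j$ by our ordering.

Put $\zeta_j=\sqrt{a_j}\,x_j$. The stable part of $y$ is $\sum_ja_j^{-1/2}T_j\zeta_j$, and
\[
a_j^{-1}\zeta_j'=a_j^{-1}B_{jj}\zeta_j+\sum_{l<j}\frac{B_{jl}}{\sqrt{a_ja_l}}\zeta_l+\frac{J_j}{\sqrt{a_j}}k .
\]
By \eqref{eq:schur} and the bound on $T_j$, the new $T$, the matrix $P$ with block rows $a_j^{-1/2}J_j$, and the off-diagonal blocks are all bounded in terms of $n$ and $K$.

It remains to adjust the $2\times2$ blocks. The matrix $I+a_j^{-1}B_{jj}$ is traceless and has nonreal eigenvalues. Its symmetric part has norm at most $1$, since $B_{jj}+B_{jj}^\top\le0$. So in a suitable orthonormal basis it equals $\left(\begin{smallmatrix}0&b_1\\-b_2&0\end{smallmatrix}\right)$ with $0<b_2\le b_1\le b_2+2$. Conjugate by $\diag(1,t)$, where $t=\max\{\sqrt{b_2/b_1},\frac1{24}\}$. The two entries become $tb_1$ and $-b_2/t$. If $t=\sqrt{b_2/b_1}$, the block $B_{jj}$ has become multiplication by a complex number $\lambda_j$ with real part $-a_j$. Otherwise $b_1\le3$, both entries have modulus at most $\frac18$, and we take $\lambda_j=-a_j$.

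Finally replace $\zeta_j$ by $\delta^j\zeta_j$. This multiplies block $(j,l)$ by $\delta^{j-l}$. For a small $\delta$ depending only on $n$, the off-diagonal part has norm at most $\frac18$.
\end{proof}

\section{A bounded shift that makes the symbol invertible}

\begin{lemma}\label{lem:shift}
For all $n\times n$ matrices $E,C$ there is a complex matrix $X$, with entries of modulus at most $1$, such that $|(i\xi E-C-X)^{-1}|\le K_n$ for all $\xi\in\R$. The constant $K_n$ depends only on $n$.
\end{lemma}

\begin{proof}
Let $a,b$ be complex polynomials of degree at most $n$, and let $\epsilon\le\frac12$. Call a point $x$ of the unit disc bad for $(a,b)$ if
\[
|a(\xi)+xb(\xi)|<\epsilon\max\{|a(\xi)|,|b(\xi)|\}\qquad\text{for some }\xi\in\R .
\]
At such a $\xi$ we have $b\ne0$, $|a|\le2|b|$ and $|x+a/b|<2\epsilon$. The real and imaginary parts of $a/b$ are each constant or take every value at most $2n$ times. So the part of the curve $-a/b$ in the disc of radius $2$ consists of $O(n)$ arcs of total length $O(n)$. The bad set therefore has area $O(n\epsilon)$.

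The determinant of $i\xi E-C-X$ is affine in each entry of $X$. As a polynomial in these entries, it has at most $2^{n^2}$ coefficients, each a polynomial in $\xi$ of degree at most $n$. Let $m(\xi)\ge1$ be the largest of their moduli. Giving one entry a value $x$ combines the coefficients in pairs into new coefficients $a+xb$. For a small $\epsilon$ depending only on $n$, some $x$ is bad for none of the pairs. The largest new modulus is then at least $\epsilon m(\xi)$ for every $\xi$.

After treating all entries in this way, $|\det(i\xi E-C-X)|\ge\epsilon^{n^2}m(\xi)$. Up to sign, the cofactors are derivatives of the determinant with respect to the entries of $X$. So they have modulus at most $2^{n^2}m(\xi)$, and Cramer's rule completes the proof.
\end{proof}

\end{document}
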